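\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newcommand{\dom}{\mathcal O}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\En}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ut}{\tilde u}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Short memory with an arbitrary integrable kernel]{Ergodicity and synchronization in a stochastic Coleman--Gurtin model with short memory and no decay rate for the kernel}
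\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a semilinear stochastic heat equation with Coleman--Gurtin memory whose kernel is convex and integrable, with no further decay. We show that when the memory is short, the equation inherits the mixing of its memoryless limit in a pathwise form. There is exactly one stationary solution, it is a function of the noise, and it attracts every initial past. Moreover, solutions converge to those of the reaction-diffusion equation driven by the same noise, uniformly in time. One Brownian motion with a positive profile is enough, in every dimension and for dissipative polynomial nonlinearities of any degree. For kernels decaying like $s^{-\alpha}$ we find the optimal rate of synchronization for all $\alpha>1$, and the optimal rate of the short memory limit for $1<\alpha<3/2$. In the latter range the influence of the past is not square integrable in time and cannot be removed by a change of measure.
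\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\dom\subset\R^d$, $d\ge1$, be a bounded connected open set with smooth boundary. In the Coleman--Gurtin theory of heat conduction \cite{CG}, the flux is a weighted average of the present and past temperature gradients. With a reaction term and a random source, the temperature obeys
\begin{equation}\label{eq:CG}
\begin{aligned}
&\d u(t)=\Big[\kappa\Delta u(t)+(1-\kappa)\int_0^\infty K_\eps(s)\Delta u(t-s)\,\d s+\f(u(t))\Big]\d t+Q\,\d w(t),\\
&u|_{\partial\dom}=0,\qquad u|_{(-\infty,0]}=\xi .
\end{aligned}
\end{equation}
Here $\kappa\in(0,1)$, $K$ is a probability density, $K_\eps(s)=\eps^{-1}K(s/\eps)$, and $w$ is a cylindrical Wiener process. The model nonlinearity is $\f(x)=ax-x^3$ with $a$ large. As the memory time $\eps$ tends to zero, \eqref{eq:CG} formally becomes
\begin{equation}\label{eq:RD}
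\d u(t)=\big[\Delta u(t)+\f(u(t))\big]\d t+Q\,\d w(t),\qquad u|_{\partial\dom}=0.
\end{equation}

The basic question is whether the long time statistics of \eqref{eq:RD} survive a short memory. Glatt-Holtz, Martinez and Nguyen \cite{GMN} answered it positively under three restrictions. The kernel decays exponentially. The noise acts on every eigenmode up to a threshold determined by $\sup\f'$. For the limit $\eps\to0$, the growth of $\f$ is at most quintic when $d=3$ and at most linear when $d\ge4$. The purpose of this article is to remove all three restrictions, and to replace convergence in law by convergence of trajectories.

\subsection{Overview of the main results}

Let $e_1>0$ be the first Dirichlet eigenfunction. In this overview, $K$ is any nonincreasing convex probability density, and $\f$ is a polynomial of odd degree at least three with negative leading coefficient and $\f(0)=0$. The operator $Q$ has the spatial regularity (Q) of Section \ref{sec:results}.

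\begin{theorem}\label{thm:intro1}
Suppose that the range of $Q$ contains $e_1$, as it does for $Q\,\d w=e_1\,\d B$ with $B$ a scalar Brownian motion. Then the following hold for all sufficiently small $\eps$.

1. Equation \eqref{eq:CG} has exactly one stationary solution. It is a function of the past increments of $w$, and every solution converges to it in mean as $t\to\infty$.

2. Let $u^\eps$ and $u^0$ solve \eqref{eq:CG} and \eqref{eq:RD} with the same noise. Suppose that both are stationary, or that both start from the same bounded regular data. Then
\[
\sup_{t\ge0}\E\|u^\eps(t)-u^0(t)\|_{L^2(\dom)}\le C\int_0^\infty(\eps s\wedge1)^{1/2}K(s)\,\d s .
\]

3. If $K(s)\asymp s^{-\alpha}$ at infinity, with $\alpha>1$, then bounded pasts are forgotten at the rate $e^{-ct}+(\eps/t)^{\alpha-1}$. If $\alpha<3/2$, the bound in Part 2 is of order $\eps^{\alpha-1}$. Neither power can be improved for general bounded pasts.
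\end{theorem}

This is a special case of a transfer principle, whose only probabilistic hypothesis concerns the memoryless equation.

\begin{theorem}\label{thm:intro2}
The conclusions of Theorem \ref{thm:intro1} hold whenever the Lipschitz constant of $x\mapsto\E\la u^0(t;x),e_1\ra$ on $L^2(\dom)$ tends to zero as $t\to\infty$. If the range of $Q$ contains a nonzero nonnegative function, however small its support, this condition is equivalent to uniqueness of the invariant probability measure of \eqref{eq:RD}.
\end{theorem}

The precise statements are Theorems \ref{thm:main}, \ref{thm:H}, \ref{thm:limit} and \ref{thm:sharp}. For exponential kernels, Part 2 gives the rate $\eps^{1/2}$ uniformly in time. The rates in \cite{GMN} are $\eps^{1/3}$ in mean square on bounded time intervals, and $\eps^{1/12}$ for the invariant measures, in a distance that locally resembles the square root of the norm.

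Our results concern short memory only, whereas the ergodic theorem of \cite{GMN} covers all $\eps\in(0,1]$. Some smallness is necessary in our generality (Remark \ref{rem:main}). We do not settle whether uniqueness can fail in \eqref{eq:CG} for a long integrable memory and nondegenerate noise.

\subsection{Previous related literature and methodology of proofs}

The deterministic short memory limit was studied in \cite{CPS}. For a heat equation with the opposite sign in front of the memory, unique ergodicity was proved in \cite{BDT} for decreasing $\f$, and in \cite{N} for non-monotone $\f$ with exponential kernels. Recent work on Markovian lifts gives polynomial rates for small nonlinearities \cite{BBCF} and exponential ergodicity for stochastic Volterra equations \cite{Ham}. The short memory limit of pullback measure attractors, again for exponential kernels, is treated in \cite{LXLC}.

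For non-monotone $\f$, the proofs in \cite{GMN,N} use a generalized coupling, in the spirit of \cite{HMS}. The difference between two pasts is absorbed into the noise by Girsanov's theorem. This requires the resulting drift to be square integrable in time, which is also the hypothesis in the uniqueness theorem of Bakhtin and Mattingly \cite[Theorem 2]{BM}. Two pasts that differ by a constant profile produce a drift proportional to $\int_t^\infty K$. For $K(s)\asymp s^{-\alpha}$ it is square integrable only if $\alpha>3/2$.

We make no change of measure in \eqref{eq:CG}. We start instead from the fact that \eqref{eq:RD} preserves order. The use of order to turn convergence in law into synchronization goes back to \cite{CS,FGS}. Butkovsky and Scheutzow \cite{BS} showed that one Brownian motion then gives exponential synchronization on the torus, and Part 1 of Theorem \ref{thm:H} is a Lipschitz version of their result for Dirichlet conditions. Memory destroys the comparison principle, so the main task is to show that the resulting contraction persists. There are two difficulties.

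First, the memory is a perturbation of top order, and the energy controls $\f'(u)$ only in a Lebesgue space close to $L^1$. We use a duality argument, in which a bounded solution of an adjoint heat equation absorbs the time shifts. It shows that on a time window of moderate energy, the difference of two solutions of \eqref{eq:CG} is close to its memoryless counterpart, with an error that is small \emph{relative to the difference itself} (Lemma \ref{lem:window}).

Second, a heavy tail remembers a large fluctuation for a long time, during which the contraction may fail. For chains with infinite memory, a uniform contraction with summable coefficients is known to give a unique stationary law \cite{DW,FM}. We borrow the renewal structure of that theory, but our contraction is not uniform. We therefore expand the difference over chains of windows, and control each chain by an exponential moment that holds for arbitrary finite sets of windows (Lemma \ref{lem:exp}).

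\subsection{Organization of the paper}

Section \ref{sec:setting} fixes the notation, and Section \ref{sec:results} contains the assumptions and the precise results. The moment estimates are proved in Section \ref{sec:moment}. Section \ref{sec:erg} establishes ergodicity and synchronization, and Section \ref{sec:limit} treats the short memory limit. The facts we need about \eqref{eq:RD} are proved in Section \ref{sec:RD}, independently of Sections \ref{sec:erg} and \ref{sec:limit}.

\section{Functional Setting}\label{sec:setting}

Let $H=L^2(\dom)$, with norm $\|\cdot\|$, and $V=H^1_0(\dom)$, with $\|v\|_V=\|\nabla v\|$. Let $A=-\Delta$ with Dirichlet conditions, and let $(\lambda_j,e_j)$ be its orthonormal eigenpairs. Put $\ell(x)=\la x,e_1\ra$. The two-sided bound for the Dirichlet heat kernel of a smooth domain \cite[Chapter 4]{Dav} gives
\begin{equation}\label{eq:heat}
c\,\ell(x)e_1\le e^{-tA}x\le C\ell(x)e_1,\qquad 0\le x\in H,\quad t\in[1/2,2].
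\end{equation}

Fix $\kappa\in(0,1)$. Let $\K$ be the set of probability measures $k$ on $[0,\infty)$ that have an atom of mass at least $\kappa$ at zero and a nonincreasing convex density on $(0,\infty)$. It contains $\delta_0$ and
\[
k_\eps=\kappa\delta_0+(1-\kappa)K_\eps(s)\,\d s .
\]
We write $k*v(t)=\int v(t-s)\,k(\d s)$ and $\bar k(t)=k((t,\infty))$. The size of the memory is measured by
\[
\theta=\theta(k)=\int(s\wedge1)\,k(\d s),\qquad \vartheta(k)=\int(s\wedge1)^{1/2}\,k(\d s).
\]
Both tend to zero along $k_\eps$ as $\eps\to0$. An integrable, nonnegative, nonincreasing convex function has a nonnegative cosine transform \cite[Chapter 16]{GLS}. Hence, by Plancherel's theorem, if $v$ vanishes before $t_0$ then
\begin{equation}\label{eq:coercive}
\int_{t_0}^t\la k*v,v\ra_V\,\d s\ge\kappa\int_{t_0}^t\|v\|_V^2\,\d s .
\end{equation}

We measure functions of time on the blocks $I_n=[n-1,n]$ by
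\[
|v|_n=\|v\|_{L^2(I_n;V)},\qquad \|v\|_{(n)}=\sup_{I_n}\|v\|+|v|_n .
\]
For $j\ge0$ let $\theta_j=\int_{[j-1,j+1)}(s\wedge1)\,k(\d s)$. Then $\sum_j\theta_j=2\theta$, and $\theta_j$ is nonincreasing for $j\ge2$. Put
\[
(\Theta v)_n=\sum_{j\ge0}\theta_j|v|_{n-j},\qquad b_n(v)=\sum_{i\le0}\theta_{n-i}|v|_i\quad(n\ge1).
\]
Thus $b_n(v)$ is the contribution of negative times to $(\Theta v)_n$. For $s\in[j,j+1)$ we have $I_n-s\subset I_{n-j}\cup I_{n-j-1}$, so that
\begin{equation}\label{eq:shift}
\int(s\wedge1)\,|v(\cdot-s)|_n\,k(\d s)\le(\Theta v)_n .
\end{equation}
This gives two ways of localizing the memory. If $\chi:\R\to[0,1]$ is Lipschitz with constant $m\ge1$, then
\begin{equation}\label{eq:smoothcut}
\chi\,(k*v)=k*(\chi v)+h,\qquad |h|_n\le m(\Theta v)_n .
\end{equation}
If $\chi=\one_{[0,\infty)}$, then for positive times
\begin{equation}\label{eq:sharpcut}
k*v=k*(\chi v)+h,\qquad |h|_n\le\one_{\{n=1\}}|v|_0+b_n(v).
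\end{equation}

A \emph{past} is a function $\xi\in L^2_{\rm loc}((-\infty,0];V)$ together with a value $\xi(0)\in H$. It is \emph{admissible} if $b_1(\xi)<\infty$. In that case $b_n(\xi)\to0$, by the monotonicity of $\theta_j$ and dominated convergence. We set
\[
\|\xi\|_*=\|\xi(0)\|+\sup_{n\le0}|\xi|_n,
\]
and call $\xi$ \emph{moderate} if $\|\xi\|_*\le\theta^{-1/2}$. Any past with $\|\xi\|_*<\infty$ is moderate for $k_\eps$ once $\eps$ is small.

\section{Assumptions and Statements of Main Results}\label{sec:results}

\subsection{Well-posedness}

The following two conditions are in force throughout.

\medskip\noindent\textbf{(P)} $\f\in C^1(\R)$, $\f(0)=0$, and there are $p>1$ and $a_1,a_2,a_3,a_\f>0$ such that
\[
|\f'(x)|\le a_1(1+|x|^{p-1}),\qquad x\f(x)\le-a_2|x|^{p+1}+a_3,\qquad \f'(x)\le a_\f .
\]

\noindent\textbf{(Q)} $Q$ is a bounded, symmetric, nonnegative operator on $H$ with
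\[
\Tr(QAQ)<\infty,\qquad \sup_{x\in\dom}\sum_j|Qe_j(x)|^2<\infty .
\]

These are the standing assumptions of \cite{GMN} on $\f$ and $Q$, except that we bound the growth of $\f'$ rather than that of $\f$. We put $r=(p+1)/(p-1)$ and
\[
a[u,\ut]=\int_0^1\f'\big(\ut+s(u-\ut)\big)\,\d s\le a_\f .
\]
By (P), $a[u,\ut]$ is bounded in $L^r$ when $u$ and $\ut$ are bounded in $L^{p+1}$.

Let $w$ be a two-sided cylindrical Wiener process for a filtration $(\F_t)_{t\in\R}$. For $k\in\K$ we consider
\begin{equation}\label{eq:main}
\d u+A(k*u)\,\d t=\f(u)\,\d t+Q\,\d w\quad(t>0),\qquad u|_{(-\infty,0]}=\xi .
\end{equation}
The choices $k=k_\eps$ and $k=\delta_0$ give \eqref{eq:CG} and \eqref{eq:RD}. A solution is an adapted process that satisfies \eqref{eq:main} weakly and whose paths lie in $C([0,T];H)\cap L^2(0,T;V)\cap L^{p+1}((0,T)\times\dom)$ for every $T$. It\^o's formula for $\|u\|^2$ holds in this class \cite{GS}.

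\begin{proposition}
For every admissible past, \eqref{eq:main} has a pathwise unique solution $u^k(\xi)$.
\end{proposition}

\begin{proof}
In the integral of $u(t-s)$ over $0<s<t$, replace $u$ by a given adapted $v\in L^2(\Omega\times(0,T);V)$. The resulting equation has monotone coefficients and a source in $L^2(0,T;V^*)$, so it has a unique solution \cite{Par}. Use the norm $(\E\int_0^Te^{-2\lambda t}\|\cdot\|_V^2\,\d t)^{1/2}$ with $\lambda\ge a_\f$. The energy inequality for differences shows that $v\mapsto u$ is Lipschitz with constant $\kappa^{-1}\int_{(0,\infty)}e^{-\lambda s}k(\d s)$. This is less than one for large $\lambda$. Pathwise uniqueness follows from \eqref{eq:coercive} and Gronwall's inequality.
\end{proof}

A \emph{stationary solution} is an adapted process on $\R$ that solves the equation on all of $\R$, has a shift invariant law, and whose past is almost surely admissible. No moment condition is imposed. We write $u^0(t;x)$ for the solution of \eqref{eq:RD} starting from $x\in H$.

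\subsection{Unique ergodicity and synchronization}

Let $f_t(x)=\E\,\ell(u^0(t;x))$, and let $\gamma(t)$ be the Lipschitz constant of $f_t$ on $H$. Our mixing hypothesis involves only this one observable of the memoryless equation.

\medskip\noindent\textbf{(H)} $\gamma(t)\to0$ as $t\to\infty$.

\medskip
Given $c>0$, define
\begin{equation}\label{eq:Phi}
\Phi(t)=e^{-ct}+\sum_{i\ge1}e^{-ci}\,\bar k(1+ct/i).
\end{equation}
This function decreases to zero for every $k\in\K$.

\begin{theorem}\label{thm:main}
Assume {\rm(H)}. There are $\theta_0,c,C>0$, depending only on $\dom,\kappa,\f,Q$, such that the following hold for every $k\in\K$ with $\theta(k)\le\theta_0$.

1. For all admissible pasts, $\E\|u^k(\xi)-u^k(\tilde\xi)\|_{(n)}\to0$ as $n\to\infty$. If both pasts are moderate, then
\begin{equation}\label{eq:sync}
\E\|u^k(\xi)-u^k(\tilde\xi)\|_{(n)}\le C\|\xi-\tilde\xi\|_*\,\Phi(n),\qquad n\ge1 .
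\end{equation}

2. There is a stationary solution $u^k_*$ such that $u_*^k(t)$ is a function of the increments of $w$ before time $t$. Every stationary solution driven by $w$ equals $u^k_*$ almost surely. For every admissible past, $\E\|u^k(\xi)-u_*^k\|_{(n)}\to0$. If $\xi$ is moderate, this expectation is at most $C(1+\|\xi\|_*)\Phi(n)$.
\end{theorem}

\begin{remark}\label{rem:main}
1. Let $k=k_\eps$. If $K(s)\le Cs^{-\alpha}$ for $s\ge1$, then $\Phi(t)\le e^{-ct}+C(\eps/t)^{\alpha-1}$. If $K$ decays exponentially and $\eps$ is small, $\Phi(n)$ can be replaced by $e^{-cn}$ (Remark \ref{rem:exp}).

2. Hypothesis (H) is necessary, since it follows from \eqref{eq:sync} with $k=\delta_0$.

3. A bound on $\theta$ is necessary too. Take $Q=0$, $K(s)=e^{-s}$ and $\f(x)=ax-x^3$ with $\kappa\lambda_1<a<\lambda_1$. Then (H) holds. The $e_1$ component of the linearization at zero has the characteristic equation
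\[
\eps z^2+\big(1-\eps(a-\kappa\lambda_1)\big)z+\lambda_1-a=0 .
\]
Its roots have positive real part when $\eps(a-\kappa\lambda_1)>1$, which rules out \eqref{eq:sync}.
\end{remark}

The next result shows how little noise (H) requires.

\begin{theorem}\label{thm:H}
Suppose that the range of $Q$ contains a function $\psi\ge0$, $\psi\ne0$.

1. If $\psi\ge c_0e_1$ for some $c_0>0$, then {\rm(H)} holds.

2. In general, {\rm(H)} holds if and only if \eqref{eq:RD} has a unique invariant probability measure.
\end{theorem}

The nondegeneracy condition of \cite{GMN} implies $|\ell(x)|\le C\|Qx\|$ on $H$. By the Riesz representation theorem $e_1$ is then in the range of $Q$, so Part 1 covers that setting.

\subsection{The short memory limit}

Write $u^0_*$ for the stationary solution corresponding to $k=\delta_0$.

\begin{theorem}\label{thm:limit}
Assume {\rm(H)} and $\theta(k)\le\theta_0$. If $\xi$ is moderate and $\sup_{t\le0}\|\xi(t)\|_V+\|\xi(0)\|_{L^\infty}\le R$, then
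\[
\sup_{n\ge1}\E\|u^k(\xi)-u^0(\cdot\,;\xi(0))\|_{(n)}\le C(R)\,\vartheta(k).
\]
Moreover, $\E\|u^k_*-u^0_*\|_{(n)}\le C\vartheta(k)$ for all $n$. In particular, the laws of $u^k_*(0)$ and $u^0_*(0)$ are within $C\vartheta(k)$ in the $1$-Wasserstein distance of $H$.
\end{theorem}

We have $\vartheta(k_\eps)\le C\eps^{1/2}$ if $\int s^{1/2}K(s)\,\d s<\infty$. We have $\vartheta(k_\eps)\le C\eps^{\alpha-1}$ if $K(s)\le Cs^{-\alpha}$ for $s\ge1$, with $1<\alpha<3/2$.

\begin{theorem}\label{thm:sharp}
Assume {\rm(H)} and $K(s)\asymp s^{-\alpha}$ for $s\ge1$, where $\alpha>1$. Let $\xi=e_1\one_{(-\infty,-1]}$. For all small $\eps$ and all $n\ge1$,
\[
c\,(\eps/n)^{\alpha-1}\le\E\sup_{I_n}\|u^{k_\eps}(\xi)-u^{k_\eps}(0)\|\le C(\eps/n)^{\alpha-1}.
\]
\end{theorem}

The pasts $\xi$ and $0$ have the same memoryless limit. Thus Theorem \ref{thm:sharp} shows that the rate in \eqref{eq:sync} is optimal for every $\alpha>1$, and that the first bound in Theorem \ref{thm:limit} is optimal for $1<\alpha<3/2$.

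\section{A priori moment estimates}\label{sec:moment}

Constants $c,C$ may change from line to line. They may depend on $\dom,\kappa,\f,Q$ and on indicated parameters, but not on $k\in\K$. For a given kernel $K$, constants in statements about $k_\eps$ may also depend on $K$.

In this section $\theta$ and $\Theta$ refer to $k$, while $u$ solves \eqref{eq:main} with either $k$ or $\delta_0$. Let $u_{[s]}$ denote the solution started from the zero past at time $s\in\R$. Define
\[
\En_n(u)=\|u\|_{(n)}+\|u\|_{L^{p+1}(I_n\times\dom)}^{(p+1)/2}.
\]

\begin{lemma}\label{lem:energy}
There are $\F_n$-measurable random variables $M_n\ge0$ with
\begin{equation}\label{eq:M}
\P(M_n>x\mid\F_{n-2})\le e^{-x^2},\qquad x\ge0,
\end{equation}
such that
\begin{align*}
\En_n(u)&\le C\big(1+M_n+(\Theta u)_{n-1}+(\Theta u)_n\big),\qquad n\ge2,\\
\En_1(u)&\le C\big(1+M_1+\|\xi(0)\|+|\xi|_0+b_1(\xi)\big).
\end{align*}
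For $u=u_{[s]}$, the first bound holds for all $n\in\mathbb Z$.
\end{lemma}

\begin{proof}
Let $\chi$ equal $0$ before $n-2$, $(t-n+2)^r$ on $I_{n-1}$, and $1$ afterwards. Young's inequality gives $\chi\chi'x^2\le\frac{a_2}2\chi^2|x|^{p+1}+C$. Apply It\^o's formula to $\frac12\|\chi u\|^2$ and use \eqref{eq:smoothcut}, \eqref{eq:coercive} and (P). For $t\in[n-2,n]$ we obtain
\[
\frac12\|\chi u(t)\|^2+\int_{n-2}^t\Big(\kappa\|\chi u\|_V^2+\frac{a_2}2\chi^2\|u\|_{L^{p+1}}^{p+1}\Big)\d s
\le C+\int_{n-2}^t\|h\|_V\|\chi u\|_V\,\d s+N(t),
\]
where $N(t)=\int_{n-2}^t\chi^2\la u,Q\,\d w\ra$, and $h=0$ in the memoryless case. By (Q) and Poincar\'e's inequality, there is $\beta>0$ with $\beta\la N\ra_t\le\frac\kappa4\int_{n-2}^t\|\chi u\|_V^2\,\d s$. Put
\[
M_n^2=2\beta\sup_{[n-2,n]}(N-\beta\la N\ra).
\]
The exponential martingale inequality gives \eqref{eq:M}. Young's inequality and the bound on $h$ then give the first estimate. For $n=1$, argue on $[0,1]$ with \eqref{eq:sharpcut}. Finally, since $\f(0)=0$, the process $u_{[s]}$ solves the equation on all of $\R$ with the noise switched off before $s$, and the same proof applies.
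\end{proof}

For an integer $L\ge1$, the size of $u$ on the window ending at time $n$ is
\[
W_n(u)=\sum_{m=n-L}^n\Big(\En_m(u)+\theta^{-1/2}(\Theta u)_m\Big).
\]
The second term is omitted if $\theta=0$.

\begin{lemma}\label{lem:exp}
There is $\theta_1>0$ such that the following holds for $\theta\le\theta_1$. For every admissible past there is $n_0\ge L+2$ such that
\begin{equation}\label{eq:exp}
\E\exp\Big(2\sum_{n\in S}W_n(u)\Big)\le e^{C_L|S|}\qquad\text{for every finite }S\subset\{n_0,n_0+1,\dots\},
\end{equation}
where $C_L$ does not depend on the past. If $\xi$ is moderate, one can take $n_0=L+2$, and $\sup_{n\ge1}\E\,\En_n(u)^2\le C(1+\|\xi\|_*)^2$. If $u=u_{[s]}$ with $s\le0$, one can take $n_0=L+2$, and $\sup_{n\in\mathbb Z}\E\,\En_n(u)^2\le C$.
\end{lemma}

\begin{proof}
Put $\beta_1=\|\xi(0)\|+|\xi|_0+b_1(\xi)$, and $\beta_n=b_{n-1}(\xi)+b_n(\xi)$ for $n\ge2$. With $\theta_{-1}=0$, Lemma \ref{lem:energy} gives
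\[
\En_n\le C\sum_{j=0}^{n-1}(\theta_j+\theta_{j-1})\En_{n-j}+C(1+M_n+\beta_n).
\]
The coefficients sum to at most $4C\theta$, which is at most $1/2$ for small $\theta_1$. Iterating, we find
\[
\En_n\le\sum_{j=0}^{n-1}\mu_j(1+M_{n-j}+\beta_{n-j}),\qquad \mu_j\ge0,\quad\sum_{j\ge0}\mu_j\le C,\quad\sum_{j\ge1}\mu_j\le C\theta .
\]
The deterministic sequence $\hat\beta_n=\sum_{j<n}\mu_j\beta_{n-j}$ tends to zero. It satisfies $\hat\beta_1\le C\|\xi\|_*$ and $\hat\beta_n\le C\theta\|\xi\|_*$ for $n\ge2$. The bound on the second moments follows.

The past enters $W_n$ only through the terms $\hat\beta_m$ and $\theta^{-1/2}\big(\sum_{j<m}\theta_j\hat\beta_{m-j}+b_m(\xi)\big)$, with $n-L\le m\le n$. These tend to zero as $m\to\infty$, and they are at most $C\theta^{1/2}\|\xi\|_*$ for $m\ge2$. Hence, for $n\ge n_0$,
\[
W_n(u)\le C_L+\sum_{j=0}^{n-1}\mu_j'M_{n-j},\qquad \mu'_j\ge0,\quad\sum_j\mu_j'\le C_L .
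\]
Summing over $S$ gives $2\sum_SW_n\le C_L|S|+\sum_mc_mM_m$, with $0\le c_m\le C_L$ and $\sum_mc_m\le C_L|S|$. By \eqref{eq:M} and Jensen's inequality, $\E[e^{2c_mM_m}\mid\F_{m-2}]\le e^{C_Lc_m}$. Separate even and odd $m$ by the Cauchy--Schwarz inequality and condition successively. This proves \eqref{eq:exp}.

For $u_{[s]}$, run the same argument from the first block on which $u_{[s]}$ can be nonzero. There are then no terms $\beta_n$.
\end{proof}

\section{Unique ergodicity and synchronization}\label{sec:erg}

\subsection{A renewal bound}

Let $u$ solve \eqref{eq:main} with kernel $k$. Let $\ut$ solve it with the same noise and with kernel $k$ or $\delta_0$. Each solution either has a deterministic admissible past or is one of the $u_{[s]}$, $s\le0$. The difference $\rho=u-\ut$ satisfies, pathwise,
\begin{equation}\label{eq:rho}
\partial_t\rho+A(k*\rho)=a\rho+Ag,\qquad a=a[u,\ut],
\end{equation}
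where $g=0$ if $\ut$ has kernel $k$, and $g=\ut-k*\ut$ otherwise. We set
\[
\D_n=\|\rho\|_{(n)}+\big\||a|^{1/2}\rho\big\|_{L^2(I_n\times\dom)},\qquad n\ge1 .
\]
The following proposition underlies Theorems \ref{thm:main}, \ref{thm:limit} and \ref{thm:sharp}.

\begin{proposition}\label{prop:renewal}
Assume {\rm(H)}. There are $L\ge4$, $\Lambda>0$ and $\theta_0\in(0,\theta_1]$ with the following property. For $\theta\le\theta_0$ and $j\ge L$, put
\[
\tau_j=\Lambda\sum_{l=0}^{L-1}\theta_{j-l},\qquad \pi_j=\tfrac12\one_{\{j=L\}}+\tau_j,
\]
and put $\pi_j=0$ for $j<L$. Then $\sum_j\pi_j\le3/4$. Let $U=\sum_{i\ge0}\pi^{*i}$, so that $\sum_jU_j\le4$. If \eqref{eq:exp} holds for $u$ and $\ut$ with the same $n_0$, then
\begin{equation}\label{eq:renewal}
\E\D_n\le C(n_0)\sum_{m=1}^nU_{n-m}\|B_m\|_{L^2(\Omega)},\qquad n\ge1,
\end{equation}
where
\[
B_m=\begin{cases}\|\rho(0)\|+|\rho|_0+\sum_{l=1}^{n_0}\big(b_l(\rho)+|g|_l\big),&m<n_0,\\[2pt]
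\sum_{l=m-L+1}^m\big(b_l(\rho)+|g|_l\big),&m\ge n_0 .\end{cases}
\]
\end{proposition}

We first deduce Theorem \ref{thm:main}, and then prove the proposition.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $g=0$. For admissible pasts $B_m\to0$, so \eqref{eq:renewal} gives $\E\D_n\to0$.

For the rate, we first bound the tail of $U$. For $m\ge2L$ we have $\sum_{j\ge m}\pi_j\le C\bar k(m/2)$. If $i$ steps add up to at least $n$, one of them is at least $n/i$. Treating $i\le n/(2L)$ and $i>n/(2L)$ separately, we obtain
\begin{equation}\label{eq:tail}
\sum_{j\ge n}U_j\le C\sum_{1\le i\le n/(2L)}i\Big(\frac34\Big)^{i-1}\bar k\Big(\frac n{2i}\Big)+4\Big(\frac34\Big)^{n/(2L)}\le C\Phi(n),
\end{equation}
provided $c$ in \eqref{eq:Phi} is small enough. For moderate pasts we may take $n_0=L+2$. Since $\sum_{j\ge l}\theta_j\le2\bar k(l-1)$ for $l\ge2$,
\begin{equation}\label{eq:B}
B_m\le C\|\xi-\tilde\xi\|_*\quad(m<n_0),\qquad B_m\le C\|\xi-\tilde\xi\|_*\,\bar k(m-L)\quad(m\ge n_0).
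\end{equation}
Split the sum in \eqref{eq:renewal} at $m=n/2$. For $n\ge4L$ it is at most
\[
C\|\xi-\tilde\xi\|_*\Big(\sum_{j\ge n/2}U_j+\bar k(n/4)\Big).
\]
After decreasing $c$, this gives \eqref{eq:sync}. The case $n<4L$ is immediate.

We turn to Part 2. Apply the proposition to $u_{[s]}$ and $u_{[0]}$, with $s<0$. By Lemma \ref{lem:exp}, the bounds \eqref{eq:B} hold in $L^2(\Omega)$ with a constant in place of $\|\xi-\tilde\xi\|_*$. Hence
\begin{equation}\label{eq:cauchy}
\E\|u_{[s]}-u_{[0]}\|_{(n)}\le C\Phi(n)\qquad\text{for all }s<0 .
\end{equation}
Shifting time in \eqref{eq:cauchy} shows that, as $s\to-\infty$, the family $u_{[s]}$ is Cauchy in $L^1(\Omega;C(I_n;H)\cap L^2(I_n;V))$ for every $n\in\mathbb Z$. Call the limit $u_*^k$.

By Fatou's lemma $\E\,\En_n(u^k_*)^2\le C$, so the past of $u_*^k$ is admissible. The same moment bound and $\sum\theta_j<\infty$ allow us to pass to the limit in the memory term. Uniform integrability does the same for $\f(u)$. Thus $u^k_*$ solves the equation on $\R$. It is a function of the past increments of $w$ and commutes with time shifts, so it is stationary. Letting $s\to-\infty$ in \eqref{eq:cauchy} and using Part 1 gives the statements on attraction.

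Finally, let $u$ be any stationary solution. Its past at time $-n$ has a law that does not depend on $n$, and it is independent of the later increments of $w$. Therefore $\|u-u_{[-n]}\|_{(0)}$ has the same law as $\|u^k(\xi)-u^k(0)\|_{(n)}$, where $\xi$ is an admissible random past independent of the noise. By Part 1, conditionally on $\xi$, this tends to zero in probability. Hence $u=u_*^k$ on $I_0$. The same argument applies on every block.
\end{proof}

\begin{remark}\label{rem:exp}
Suppose that $K$ decays exponentially and $k=k_\eps$. Fix a small $c>0$ with $e^{cL}\le5/4$. Then $\sum_j\tau_je^{cj}\to0$ as $\eps\to0$, so $\sum_j\pi_je^{cj}\le7/8$ for small $\eps$. It follows that $\sum_jU_je^{cj}\le8$. With \eqref{eq:B}, this gives the rate $e^{-cn}$ in Theorem \ref{thm:main}.
\end{remark}

\subsection{Proof of the renewal bound}

We use two pathwise lemmas on the window $D=(0,L)\times\dom$. Their proofs are given in Section \ref{sec:pathwise}. Put
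\[
X=\|\rho(0)\|+|\rho|_0,\qquad F=\sum_{m=1}^L\big(b_m(\rho)+|g|_m\big).
\]
Let $v$ and $\tilde v$ solve \eqref{eq:RD} from $u(0)$ and $\ut(0)$ with the same noise, and let $\rho^0=v-\tilde v$.

\begin{lemma}\label{lem:linear}
For every $L\ge2$,
\begin{align}
\max_{1\le m\le L}\D_m&\le\Lambda_L(X+F),\label{eq:growth}\\
\D_L&\le C_0\|\rho\|_{L^2(I_{L-1};H)}+C_L(\theta X+F),\label{eq:cacc}
\end{align}
where $\Lambda_L\ge1$, and $C_0$ does not depend on $L$.
\end{lemma}

\begin{lemma}\label{lem:window}
Given $L$ and $R,\eta>0$, there are $\theta_2,C>0$ such that, if $\theta\le\theta_2$ and $W_L(u)+W_L(\ut)\le R$, then
\[
\|\rho-\rho^0\|_{L^2(D)}\le\eta X+CF .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:renewal}]
For $n\ge n_0$ we apply these lemmas on $[n-L,n]$. Then $X\le\D_{n-L}$, and $F$ becomes
\[
F_n=\sum_{m=n-L+1}^n\Big(\sum_{i\le n-L}\theta_{m-i}|\rho|_i+|g|_m\Big).
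\]
Write $W_n=W_n(u)+W_n(\ut)$, and let $\rho^0_n$ be the memoryless difference restarted at time $n-L$.

\smallskip\noindent\emph{Step 1: choice of the constants.} Define
\[
\Gamma_n=\frac{\sup_{I_{n-1}}\|\rho^0_n\|}{\|\rho(n-L)\|},\qquad \hat G_n=C_0\Gamma_n+\frac1{16},
\]
with $0/0=0$. By Lemma \ref{lem:contract}, $\Gamma_n\le e^{a_\f L}$ and $\E[\Gamma_n\mid\F_{n-L}]\le C\gamma(L-3)$. By (H), we can fix $L\ge4$ so that $\E[\hat G_n\mid\F_{n-L}]\le1/8$. Since $\hat G_n$ is bounded, we can then fix $q\in(1,2]$ so close to $1$ that
\begin{equation}\label{eq:Ghat}
\E[\hat G_n^q\mid\F_{n-L}]\le4^{-q}.
\end{equation}
Let $q'$ be the conjugate exponent. Fix $\sigma\in(0,1/q']$ with $e^{C_L\sigma}\le2$, where $C_L$ is the constant in \eqref{eq:exp}. The Cauchy--Schwarz and Jensen inequalities give
\begin{equation}\label{eq:bad}
\Big\|\prod_{n\in S}e^{\sigma W_n}\Big\|_{L^{q'}(\Omega)}\le2^{|S|}\qquad\text{for every finite }S\subset\{n_0,n_0+1,\dots\}.
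\end{equation}
Finally, define $R$ by $e^{\sigma R}=16\Lambda_L$, and take $\eta=1/(32C_0)$.

\smallskip\noindent\emph{Step 2: a random recursion.} Suppose that $W_n\le R$. If $\theta_0$ is small enough, \eqref{eq:cacc} and Lemma \ref{lem:window} give
\[
\D_n\le\hat G_n\D_{n-L}+\Lambda F_n
\]
for some $\Lambda\ge\Lambda_L$ that does not depend on $\theta$. If $W_n>R$, then $\hat G_ne^{\sigma W_n}\ge\Lambda_L$, and we use \eqref{eq:growth} instead. In both cases, with $G_n=\hat G_ne^{\sigma W_n}$,
\begin{equation}\label{eq:recursion}
\D_n\le G_n\D_{n-L}+\sum_{j=L}^{n-1}\tau_j\D_{n-j}+\Lambda B_n,\qquad n\ge n_0 .
\end{equation}
Since $\sum_j\tau_j\le2L\Lambda\theta$, we can decrease $\theta_0$ so that $\sum_j\pi_j\le3/4$.

\smallskip\noindent\emph{Step 3: expansion over chains.} Put $Y_m=\Lambda B_m$ for $m\ge n_0$, and $Y_m=\D_m$ for $m<n_0$. Each $Y_m$ is $\F_m$-measurable. By \eqref{eq:growth} on $(0,n_0)$, we have $Y_m\le C(n_0)B_m$.

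Iterating \eqref{eq:recursion} bounds $\D_n$ by a finite sum over chains $n=n_1>\dots>n_s=m\ge1$, in which $n_i\ge n_0$ for $i<s$. Each step either has length $L$ and carries the factor $G_{n_i}$, or has length $j\ge L$ and carries the factor $\tau_j$. The chain ends with the factor $Y_m$.

Fix a chain, and let $S$ be the set of those $n_i$ that carry a factor $G_{n_i}$. The windows $(n_i-L,n_i]$, $n_i\in S$, are disjoint and lie after time $m$. We can therefore apply \eqref{eq:Ghat} successively, starting from the latest window. With H\"older's inequality and \eqref{eq:bad}, this gives
\[
\E\Big[Y_m\prod_{i\in S}G_i\Big]\le\Big\|Y_m\prod_{i\in S}\hat G_i\Big\|_{L^q(\Omega)}\Big\|\prod_{i\in S}e^{\sigma W_i}\Big\|_{L^{q'}(\Omega)}\le2^{-|S|}\|Y_m\|_{L^2(\Omega)} .
\]
So each factor $G$ may be replaced by $1/2$. The total weight of the chains from $n$ to $m$ is then at most $U_{n-m}$, which proves \eqref{eq:renewal}.
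\end{proof}

\subsection{Proofs of the pathwise estimates}\label{sec:pathwise}

Suppose that $y$ vanishes before $t_0$ and solves
\[
\partial_ty+A(k*y)=ay+f+Ah\qquad\text{on }J=(t_0,t_0+T),
\]
with $k\in\K$ and $a\le a_\f$. Test with $y$, and use \eqref{eq:coercive}, the bound $a\le2a_\f-|a|$, and Gronwall's inequality. This gives
\begin{equation}\label{eq:basic}
\sup_J\|y\|+\|y\|_{L^2(J;V)}+\big\||a|^{1/2}y\big\|_{L^2(J;H)}\le C_T\big(\|y(t_0)\|+\|f\|_{L^2(J;H)}+\|h\|_{L^2(J;V)}\big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
For \eqref{eq:growth}, apply \eqref{eq:basic} to $\rho\one_{[0,\infty)}$ and use \eqref{eq:sharpcut}. As a consequence,
\begin{equation}\label{eq:Thetarho}
\sum_{m=1}^L(\Theta\rho)_m\le C_L\theta(X+F)+F .
\end{equation}
Next, let $\chi$ increase linearly from $0$ to $1$ on $I_{L-1}$ and be constant elsewhere. By \eqref{eq:smoothcut}, we may apply \eqref{eq:basic} to $\chi\rho$ on $(L-2,L)$, with $f=\chi'\rho$. This gives
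\[
\D_L\le C_0\Big(\|\rho\|_{L^2(I_{L-1};H)}+\sum_{m=L-1}^L\big((\Theta\rho)_m+|g|_m\big)\Big).
\]
Together with \eqref{eq:Thetarho}, this proves \eqref{eq:cacc}.
\end{proof}

The memory perturbation need not be small in the energy norm. The next lemma shows that it is small in $L^1$.

\begin{lemma}\label{lem:dual}
Let $b$ be measurable on $D$, with $-M\le b\le a_\f$. Let $y\in C([0,L];H)\cap L^2(0,L;V)\cap L^{p+1}(D)$ solve
\[
\partial_ty+Ay=by+f+A(\omega-k*\omega)+Ag,\qquad y(0)=0,
\]
where $f\in L^{(p+1)/p}(D)$. Then
\[
\|y\|_{L^1(D)}\le C_L\|f\|_{L^1(D)}+C_{L,M}\Big(\theta^{1/2}\sum_{m=0}^L|\omega|_m+\sum_{m=1}^L\big((\Theta\omega)_m+|g|_m\big)\Big).
\]
\end{lemma}

\begin{proof}
Let $z$ solve $-\partial_tz+Az=bz+\operatorname{sign}y$ with $z(L)=0$. The maximum principle gives $|z|\le Le^{a_\f L}$, independently of $M$. Maximal regularity in $L^2$ gives
\[
\|\partial_tz\|_{L^2(D)}+\|Az\|_{L^2(D)}+\sup_t\|z(t)\|_V\le C_{L,M}.
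\]
Extend $z$ by zero outside $[0,L]$. For $s\le1$ we claim that
\[
\int_\R\|z(t+s)-z(t)\|_V^2\,\d t\le C_{L,M}\,s .
\]
Where both times lie in $[0,L]$, this follows from $\|x\|_V^2\le\|x\|\,\|Ax\|$ and the first two bounds. On the two remaining intervals, of length $s$, it follows from the third.

Testing the equation for $y$ with $z$ gives
\[
\|y\|_{L^1(D)}=\int_Dfz+\int_0^L\la g,z\ra_V\,\d t+\int k(\d s)\int_\R\la\omega(t),z(t)-z(t+s)\ra_V\,\d t .
\]
In the last term, the lags $s\le1$ contribute at most $C_{L,M}\theta^{1/2}\sum_{m=0}^L|\omega|_m$, because $\vartheta(k)\le\theta^{1/2}$. By \eqref{eq:shift} and $\bar k(1)\le\theta$, the lags $s>1$ contribute at most $C_{L,M}\sum_{m=1}^L(\theta|\omega|_m+(\Theta\omega)_m)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:window}]
Constants here may depend on $L$ and $R$. For a potential $b\le a_\f$ and $M\ge a_\f$, put $b_M=\max(b,-M)$. The Cauchy--Schwarz inequality gives
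\begin{equation}\label{eq:trunc}
\|(b-b_M)y\|_{L^1(D)}\le M^{-(r-1)/2}\|b\|_{L^r(D)}^{r/2}\,\big\||b|^{1/2}y\big\|_{L^2(D)} .
\end{equation}

\noindent\emph{Step 1: the solutions are close.} The function $y=u-v$ solves
\[
\partial_ty+Ay=\bar ay+A(u-k*u),\qquad y(0)=0,\qquad\bar a=a[u,v].
\]
By \eqref{eq:shift} and $W_L(u)\le R$, the norm of $u-k*u$ in $L^2(0,L;V)$ is at most $C$. So \eqref{eq:basic}, with kernel $\delta_0$, gives $\int_D|\bar a|y^2\le C$. By (P) and Young's inequality,
\[
|v|^{p+1}\le C\big(1+|u|^{p+1}+|(\f(u)-\f(v))(u-v)|\big).
\]
Thus $v$ is bounded in $L^{p+1}(D)$, and $\bar a$ is bounded in $L^r(D)$. Apply Lemma \ref{lem:dual} with $b=\bar a_M$, $f=(\bar a-\bar a_M)y$ and $\omega=u$. Since $(\Theta u)_m\le\theta^{1/2}R$,
\[
\|u-v\|_{L^1(D)}\le CM^{-(r-1)/2}+C_M\theta^{1/2}.
\]
Hence $\|u-v\|_{L^1(D)}\to0$ as $\theta\to0$, uniformly over the solutions considered. The same holds for $\ut-\tilde v$, which is zero if $\ut$ is memoryless.

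\smallskip\noindent\emph{Step 2: the potentials are close.} Let $a^0=a[v,\tilde v]$. Both $a$ and $a^0$ are bounded in $L^r(D)$. The four solutions are bounded in $L^{p+1}(D)$, and $\f'$ is uniformly continuous on compact sets. So Step 1 and Chebyshev's inequality show that $a-a^0\to0$ in measure, uniformly, as $\theta\to0$. Consequently there is a deterministic $\epsilon_M(\theta)$, which tends to zero with $\theta$ for each fixed $M$, such that
\[
\|a_M-a^0_M\|_{L^2(D)}\le\epsilon_M(\theta).
\]

\noindent\emph{Step 3: the differences are relatively close.} By \eqref{eq:rho}, the function $y=\rho-\rho^0$ solves the equation of Lemma \ref{lem:dual} with $b=a_M$, $\omega=\rho$ and
\[
f=(a-a_M)\rho-(a^0-a^0_M)\rho^0+(a_M-a_M^0)\rho^0 .
\]
We bound $\rho$ by \eqref{eq:growth}, and $\rho^0$ by \eqref{eq:basic} with kernel $\delta_0$ and potential $a^0$. Together with \eqref{eq:trunc}, \eqref{eq:Thetarho} and Step 2, this yields
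\begin{equation}\label{eq:L1}
\|y\|_{L^1(D)}\le\big(CM^{-(r-1)/2}+C\epsilon_M(\theta)+C_M\theta^{1/2}\big)(X+F)+C_MF .
\end{equation}
Ehrling's lemma and $\int_0^L\|y\|_{L^1(\dom)}^2\,\d t\le C\sup_t\|y\|\,\|y\|_{L^1(D)}$ give, for every $\eta'>0$,
\[
\|y\|_{L^2(D)}\le\eta'\big(\sup_t\|y\|+\|y\|_{L^2(0,L;V)}\big)+C_{\eta'}\|y\|_{L^1(D)} .
\]
The bracket is at most $C(X+F)$. Choose first $\eta'$ small, then $M$ large, and then $\theta_2$ small. The lemma follows from \eqref{eq:L1}.
\end{proof}

\section{Short memory limit as $\eps\to0$}\label{sec:limit}

\subsection{Convergence over an infinite time horizon}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $\ut=u^0(\cdot\,;\xi(0))$, extended to negative times by $\xi$. Then $\rho=0$ on $(-\infty,0]$, and $n_0=L+2$. By Minkowski's inequality and Lemma \ref{lem:holder},
\[
\big\||g|_m\big\|_{L^2(\Omega)}\le\int\big(\E|\ut-\ut(\cdot-s)|_m^2\big)^{1/2}k(\d s)\le C(R)\vartheta(k),\qquad m\ge1 .
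\]
Since $\sum U_j\le4$, the first assertion follows from \eqref{eq:renewal}. The pair $(u^k_*,u^0_*)$ is stationary, so $\E\|u_*^k-u^0_*\|_{(n)}$ does not depend on $n$. Compare each process with the corresponding solution started from $\xi=0$, use Theorem \ref{thm:main}, and let $n\to\infty$.
\end{proof}

\subsection{Optimality of the rates}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $k=k_\eps$ and $\rho=u^k(\xi)-u^k(0)$, and put $h_n=(\eps/n)^{\alpha-1}$. We have $\bar k(t)\asymp(\eps/t)^{\alpha-1}$ for $t\ge1$. Since $\rho(0)=0$, $|\rho|_0=0$ and $b_l(\rho)\le C\bar k(l)$, we get $B_m\le Ch_m$. By \eqref{eq:tail}, $\sum_{j\ge n}U_j\le Cn^{1-\alpha}$. Splitting \eqref{eq:renewal} at $m=n/2$ gives
\begin{equation}\label{eq:upper}
\E\D_n\le Ch_n .
\end{equation}
This is the upper bound. Splitting at $j=n/2$ in the same way, we also obtain
\begin{equation}\label{eq:small}
\sum_{j=0}^{n-1}\theta_j\E\D_{n-j}\le C(\theta+\eps^{\alpha-1})h_n .
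\end{equation}

For the lower bound, test \eqref{eq:rho} with $e_1$ and integrate over $[n-\frac12,n]$. Negative times contribute exactly $\bar k(t+1)$ to $\ell(k*\rho(t))$. The lags $s\le1/2$ involve only the block $I_n$, and the remaining lags are estimated as in \eqref{eq:shift}. Hence
\[
\bar k(n+1)\le C\Big(\sup_{I_n}\|\rho\|+\|a\rho\|_{L^1(I_n\times\dom)}+\sum_{j=0}^{n-1}\theta_j\D_{n-j}\Big).
\]
By Lemma \ref{lem:exp}, there is an event of probability at least $1/2$ on which $\|a\|_{L^r(I_n\times\dom)}\le C$. On this event, \eqref{eq:trunc} on $I_n\times\dom$ gives
\[
\|a\rho\|_{L^1(I_n\times\dom)}\le CM\sup_{I_n}\|\rho\|+CM^{-(r-1)/2}\D_n .
\]
Integrate over the event and use \eqref{eq:upper} and \eqref{eq:small}. For $M\ge1+a_\f$ we obtain
\[
c\,h_n\le CM\,\E\sup_{I_n}\|\rho\|+C\big(M^{-(r-1)/2}+\theta+\eps^{\alpha-1}\big)h_n .
\]
The last term is absorbed for $M$ large and $\eps$ small.
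\end{proof}

\section{Estimates for the memoryless system}\label{sec:RD}

The difference $\rho^0$ of two solutions of \eqref{eq:RD} with the same noise solves a linear heat equation whose potential is at most $a_\f$. By the weak maximum principle, \eqref{eq:RD} preserves order, and
\begin{equation}\label{eq:comp}
|\rho^0(t)|\le e^{a_\f(t-s)}e^{-(t-s)A}|\rho^0(s)|,\qquad t\ge s\ge0 .
\end{equation}
In particular, $f_t$ is increasing and $\gamma(t)\le e^{a_\f t}$.

\begin{lemma}\label{lem:contract}
Let $\rho^0=u^0(\cdot\,;x)-u^0(\cdot\,;y)$. Then $\|\rho^0(t)\|\le e^{a_\f t}\|x-y\|$, and
\[
\E\sup_{[T+1,T+2]}\|\rho^0\|\le C\gamma(T)\|x-y\|,\qquad T\ge0 .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:comp}. By \eqref{eq:comp} and \eqref{eq:heat}, the supremum is at most $C\ell(|\rho^0(T)|)$. By order preservation, $|\rho^0(T)|\le u^0(T;x\vee y)-u^0(T;x\wedge y)$. Hence
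\[
\E\,\ell(|\rho^0(T)|)\le f_T(x\vee y)-f_T(x\wedge y)\le\gamma(T)\|x-y\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sup}
Let $Z_{t_0}(t)=\int_{t_0}^te^{-(t-s)A}Q\,\d w(s)$, and let $\zeta$ be the essential supremum of $|Z_{t_0}|$ on $[t_0,t_0+2]\times\dom$. Then $\zeta$ has moments of all orders, and for $0<t-t_0\le2$,
\[
\|u^0(t)\|_{L^\infty}\le C\Big(1+\zeta+\min\big\{\|u^0(t_0)\|_{L^\infty},(t-t_0)^{-1/(p-1)}\big\}\Big).
\]
\end{lemma}

\begin{proof}
By (Q) and Minkowski's inequality, $\sum_j|e^{-tA}Qe_j(x)|^2\le C$ for all $t$ and $x$. Thus the Gaussian field $\int_{t_0}^t(t-s)^{-1/4}e^{-(t-s)A}Q\,\d w(s)$ has bounded variance on $[t_0,t_0+2]\times\dom$, and its $L^m$ norms have all moments. The factorization formula \cite[Section 5.3]{DPZ} and $\|e^{-tA}\|_{L^m\to L^\infty}\le Ct^{-d/(2m)}$, with $m$ large, give the claim about $\zeta$.

The function $y=u^0-Z_{t_0}$ solves $\partial_ty+Ay=\f(y+Z_{t_0})$. By (P), $\f(m+Z_{t_0})\le-cm^p$ whenever $m\ge2\zeta+C$. So both
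\[
2\zeta+C+\|u^0(t_0)\|_{L^\infty}\qquad\text{and}\qquad2\zeta+C+C(t-t_0)^{-1/(p-1)}
\]
are supersolutions for large $C$, and their negatives are subsolutions. Comparison gives the bound for bounded $u^0(t_0)$. The general case follows by approximation and \eqref{eq:comp}.
\end{proof}

\begin{lemma}\label{lem:holder}
Suppose that $\sup_{t\le0}\|\xi(t)\|_V+\|\xi(0)\|_{L^\infty}\le R$. Extend $u^0=u^0(\cdot\,;\xi(0))$ to negative times by $\xi$. Then
\[
\E|u^0-u^0(\cdot-s)|_n^2\le C(R)(s\wedge1),\qquad n\ge1,\ s>0 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sup}, $\sup_{t\ge0}\E\|\f(u^0(t))\|^2\le C(R)$. Write $u^0=y+Z_0$. Then
\[
\frac{\d}{\d t}\|y\|_V^2+\|Ay\|^2\le\|\f(u^0)\|^2 .
\]
Hence $\E\|y(t)\|_V^2\le C(R)$, and $\E\int_J(\|Ay\|^2+\|\partial_ty\|^2)\,\d t\le C(R)$ for every interval $J\subset[0,\infty)$ of length at most $2$. Also $\E\|AZ_0(t)\|^2\le\frac12\Tr(QAQ)$. Thus $\E\|u^0(t)\|_V^2\le C(R)$ for all $t\in\R$. This handles the case $s>1$, and also the times $t\in I_n$ with $t<s$.

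For $s\le1$ and $t\ge s$, we estimate the increments of $y$ by $\|x\|_V^2\le\|x\|\,\|Ax\|$, which gives a contribution $C(R)s$. Since $(1-e^{-s\lambda})^2\le s\lambda$, we also have
\[
\E\|Z_0(t)-Z_0(t-s)\|_V^2\le s\,\E\|AZ_0(t-s)\|^2+s\Tr(QAQ)\le Cs.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
Write $\psi=Qh$. By (Q), $\psi$ is bounded. By Lemma \ref{lem:sup} and the Markov property, $\osc(t)=\sup f_t-\inf f_t$ is finite and nonincreasing for $t\ge1$.

For $\eta\ge0$, let $u^\eta(\cdot\,;y)$ solve \eqref{eq:RD} with the additional drift $\eta\psi\one_{[1,2]}(t)$. Let $\Psi(s)=\P(|\mathcal N|\le s/2)$, where $\mathcal N$ is a standard Gaussian. The function $\Psi$ is increasing and concave, $\Psi(s)\le s$, and $\Psi<1$. By the Cameron--Martin theorem, the laws of $u^\eta(2;y)$ and $u^0(2;y)$ differ on any set by at most $\Psi(\eta\|h\|)$. Put $\rho=u^0(\cdot\,;x)-u^\eta(\cdot\,;y)$. Since $f_t$ is increasing, for $t\ge1$ we have
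\begin{equation}\label{eq:CM}
f_{t+2}(x)-f_{t+2}(y)\le\gamma(t)\,\E\|\rho(2)^+\|+\osc(t)\,\Psi(\eta\|h\|).
\end{equation}
By \eqref{eq:comp} and \eqref{eq:heat}, $\rho(1)\le m_0e_1$ with $m_0=C\|x-y\|$. On $[1,2]$,
\[
\partial_t\rho+A\rho=a\rho-\eta\psi,\qquad a\le a_\f .
\]

\noindent\emph{Part 1.} Take $\eta=(1+a_\f)m_0/c_0$. Then $m_0(2-t)e_1$ is a supersolution, so $\rho(2)\le0$. Now \eqref{eq:CM} reads
\[
f_{t+2}(x)-f_{t+2}(y)\le\osc(t)\,\Psi(C\|x-y\|).
\]
In particular $\gamma(t+2)\le C\osc(t)$. Apply the same inequality at the random points $u^0(1;x)$ and $u^0(1;y)$. By Lemma \ref{lem:sup}, their mean distance is bounded uniformly in $x$ and $y$. Jensen's inequality then gives $\osc(t+3)\le\Psi(C)\osc(t)$. So $\osc(t)$ and $\gamma(t)$ decay exponentially.

\smallskip\noindent\emph{Part 2.} If (H) holds, uniqueness follows from Lemma \ref{lem:contract}. Existence follows from the Krylov--Bogoliubov argument.

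Conversely, suppose that the invariant probability measure is unique. By Lemma \ref{lem:sup}, $|u^0(1;x)|\le\Xi$ for all $x$, where $\Xi$ is an $\F_1$-measurable random constant with all moments. Hence
\[
\osc(t+1)\le\E f_t(\Xi)-\E f_t(-\Xi).
\]
Consider the time averages of the laws of the solutions started from $\pm\Xi$. By the energy inequality they have bounded second moments in $V$, so they are tight in $H$. By the Feller property and uniqueness, both converge to the invariant measure. Thus the time average of the right side tends to zero. Since $\osc$ is nonincreasing, $\osc(t)\to0$.

Let $\eta\le1$. The additional drift changes the stochastic convolution by at most $\|\psi\|_{L^\infty}$. So the proof of Lemma \ref{lem:sup} gives $|a|\le C(1+\zeta)^{p-1}$ on $[1,2]\times\dom$, uniformly in $x$, $y$ and $\eta$. Let $J(t,s)$ be the positive evolution operator generated by $-A+a$. By Duhamel's formula and \eqref{eq:heat},
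\[
\rho(2)\le C_1\|x-y\|e_1-\eta\int_1^2J(2,s)\psi\,\d s ,
\]
where $C_1$ is deterministic. Fix $R$ so that the event $\Omega_R=\{C(1+\zeta)^{p-1}\le R\}$ satisfies $C_1\P(\Omega_R^c)\le1/2$. On $\Omega_R$, \eqref{eq:heat} gives
\[
\int_1^2J(2,s)\psi\,\d s\ge e^{-R}\int_1^{3/2}e^{-(2-s)A}\psi\,\d s\ge c_Re_1 .
\]
For $\|x-y\|\le c_R/C_1$, take $\eta=C_1\|x-y\|/c_R$. Then $\rho(2)^+=0$ on $\Omega_R$, so $\E\|\rho(2)^+\|\le\frac12\|x-y\|$. Lipschitz constants on $H$ are determined by nearby pairs of points. Hence \eqref{eq:CM} yields
\[
\gamma(t+2)\le\tfrac12\gamma(t)+C\osc(t),\qquad t\ge1 .
\]
Since $\gamma$ is locally bounded and $\osc(t)\to0$, this proves (H).
\end{proof}

\end{document}
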